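# Approximating Rooted Min-Max Tree Cover Below Factor 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to cover the vertices of an edge-weighted graph by $k$ trees, one through each of $k$ given depots, so that the most expensive tree is as cheap as possible. We give a deterministic polynomial-time $19/5$-approximation algorithm. To our knowledge, this is the first improvement on the factor $4$ of Even, Garg, Könemann, Ravi and Sinha (Oper. Res. Lett. '04).

Their algorithm cuts a spanning forest into pieces and then matches the pieces to depots. We leave the expensive pieces unassembled and form them while rounding a fractional assignment. This lets us relieve a depot of its own part of the forest whenever it may have to serve an expensive piece.

## 1 Introduction

In the *rooted min-max tree cover* problem we are given a graph $G=(V,E)$ with non-negative rational edge costs $c$, and depots $r_1,\dots,r_k\in V$. We look for trees $T_1,\dots,T_k$ in $G$ such that $T_i$ contains $r_i$ and every vertex lies in some tree. The trees may share vertices and edges. The objective is to minimize $\max_i c(T_i)$, and we denote the optimum by $\mathrm{OPT}$. The number $k$ is part of the input, and we assume that every component of $G$ contains a depot.

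The problem is a basic model for dividing work among vehicles or robots with fixed starting points. It has been known since 2004 to admit a $4$-approximation [6]. Better factors were later found when the depots are not prescribed and when they all coincide. We improve the factor in the general case.

### 1.1 Related work

**Unrooted tree cover.** In the unrooted variant the $k$ trees may be placed anywhere. Even et al. [6] and Arkin, Hassin and Levin [1] gave $4$-approximations, and Khani and Salavatipour [8] obtained the factor $3$. Xu and Wen [11] showed that a factor below $3/2$ is impossible unless $\mathrm{P}=\mathrm{NP}$.

**Rooted tree cover.** The work closest to ours is the rooted algorithm of Even et al. [6]. Given a guess $B$ of the optimum, it computes a cheapest forest connecting all vertices to the depots. It cuts off subtrees of cost between $B$ and $2B$, leaving a remainder of cost less than $B$ at each depot. The subtrees are then matched to depots within distance $B$. A depot pays for its remainder, a connecting path and a subtree, at most $4B$ in total.

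Nagamochi [10] obtained the factor $3-2/(k+1)$ when all depots coincide. Becker and Paul [2] gave an approximation scheme for that case when $G$ is a tree. Constant factors are also known for a capacitated version [5] and for all monotone symmetric norms simultaneously [7]. Both of these papers report the factor $4$ for our problem.

**Cost shares and assignments.** We use two classical tools. The first is Bird's cost allocation for spanning trees [4], which charges every vertex the cost of its parent edge. The second is the rounding of a fractional assignment with acyclic support. It goes back to Lenstra, Shmoys and Tardos [9], and was used for max-min allocation by Bezáková and Dani [3].

### 1.2 Our result and techniques

**Theorem 1.** *There is a deterministic polynomial-time $19/5$-approximation algorithm for rooted min-max tree cover.*

The algorithm has three steps:

1. distribute the cost of a cheapest forest fractionally among the depots;
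2. split the forest into cheap subtrees and *fans*;
3. round the fractional assignment, pairing up the legs of the fans along the way.

The first step is a fractional form of the matching argument in [6]. It is described in Section 2, after which we may take $B=1$.

The factor $4$ is approached only if a depot with a remainder of cost almost $1$ receives a subtree of cost almost $2$. The troublesome subtrees consist of two *legs*, each of cost almost $1$. In the second step we do not pair such legs, but collect them in fans around cheap *hubs*. The splitting procedure is given in Section 4.

The third step is the main part of the paper and is presented in Section 3. Once the fractional assignment has acyclic support, every leg shared by two or more depots can be given a depot of its own. The remaining legs go to a buffer. If the buffer has too few depots, then two of them contribute a lot to it. Two legs carry almost two units of the assignment, while one unit suffices to obtain a depot for the pair. We spend the surplus on *releasing* the two depots, that is, on making sure that their remainders are served separately.

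Section 5 discusses the limits of this approach.

## 2 Distributing the Forest

Let $R$ be the set of depots and let $d$ be the shortest-path distance in $G$. We assume that the depots are distinct, since a repeated depot can be replaced by a new vertex attached with an edge of cost zero. We also scale the costs to integers.

Let $F$ be a cheapest set of edges connecting every vertex to $R$, obtained as a minimum spanning tree of $G$ with $R$ contracted. Each component of $(V,F)$ contains exactly one depot, at which we root it. The *weight* $w(v)$ of a vertex $v\notin R$ is the cost of its parent edge, and depots have weight zero. For $A\subseteq V\setminus R$, let $F[A]$ consist of the parent edges of the vertices in $A$, together with their endpoints. Thus $c(F[A])=w(A)$.

**Lemma 2 (cf. [4]).** *Every tree $T$ in $G$ that contains a depot satisfies $w(V(T))\le c(T)$.*

*Proof.* Delete from $F$ the parent edges of $V(T)\setminus R$ and add the edges of $T$. Every vertex is still connected to $R$, because it can follow parent edges until it first meets $V(T)\cup R$. By the minimality of $F$ we get $c(F)-w(V(T))+c(T)\ge c(F)$. ∎

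For a bound $B$, consider the following system $\mathrm{LP}(B)$:

$$
\begin{aligned}
\textstyle\sum_{i} z_{iv}&=1 && \text{for all } v\in V,\\
\textstyle\sum_{v} w(v)\,z_{iv}&\le B && \text{for all } i,\\
z_{iv}&=0 && \text{whenever } d(r_i,v)>B,\\
z_{iv}&\ge 0 && \text{for all } i,v.
\end{aligned}
$$

**Lemma 3.** *$\mathrm{LP}(\mathrm{OPT})$ is feasible.*

*Proof.* Assign every vertex to one tree of an optimum solution that contains it. The vertex is within distance $\mathrm{OPT}$ of the depot of that tree. By Lemma 2, each depot receives weight at most $\mathrm{OPT}$. ∎

If $c(F)=0$, the components of $F$ form an optimum solution. Otherwise $\mathrm{OPT}\ge1$, and binary search finds the smallest positive integer $B$ for which $\mathrm{LP}(B)$ has a solution $z$. By Lemma 3 we have $B\le\mathrm{OPT}$.

From now on we divide all costs by $B$, so that $B=1$. It remains to find trees of cost at most $19/5$. We say that depot $i$ is *near* a subgraph if $r_i$ is within distance $1$ of one of its vertices.

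## 3 The $19/5$-Approximation Algorithm

We first describe the pieces into which the forest is split.

**Definition 4.**

- A *block* is a set $A\subseteq V\setminus R$ with $w(A)\ge1$, together with a subtree $T_A$ of $F$ that contains $A$ and has cost at most $9/5$.
- A *stub* of depot $i$ is a possibly empty set $A\subseteq V\setminus R$ with $w(A)\le4/5$ such that $T_A=F[A]\cup\{r_i\}$ is connected.
- A *fan* consists of a subtree $H$ of $F$ (the *hub*), a function $s\colon V(H)\to\mathbb{R}_{\ge0}$ (the *reserve*), and a non-empty family of subsets of $V\setminus R$ (the *legs*). For every leg $Q$, the graph $T_Q=H\cup F[Q]$ is connected and

$$
\tfrac45<w(Q)<1,\qquad c(H)+w(Q)\le\tfrac{13}{10}. \tag{1}
$$

We write $\rho=\sum_v s(v)$ for the total reserve of a fan. The fan is *closed* if $\rho+w(Q)\ge1$ for all its legs $Q$. It is a *home fan* of depot $i$ if $r_i\in V(H)$ and $c(H)\le\rho$.

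A block, stub or leg *uses* the full weight of each of its elements. A reserve $s$ uses the amount $s(v)$ of the weight of $v$.

**Lemma 5.** *In polynomial time we can compute a family of blocks, a family of closed fans, and for each depot one home piece, which is a stub or a home fan, such that:*

(a) *every vertex of $V\setminus R$ lies in a block, a stub, a leg or a hub;*

(b) *for every vertex $v$, the blocks, stubs, legs and reserves together use at most $w(v)$.*

We prove this lemma in Section 4. In the rest of this section we turn such a splitting into a tree cover.

### 3.1 Jobs and invariants

We maintain a set of *jobs* and numbers $x_{iJ}\ge0$ for all depots $i$ and jobs $J$. The *mass* of $J$ is $\sum_i x_{iJ}$. Depot $i$ is a *supplier* of $J$ if $x_{iJ}>0$.

Initially, every block, stub and leg $A$ is a job with $x_{iA}=\sum_{v\in A}w(v)z_{iv}$. Each fan has two further jobs. Its *buffer* $U$ starts with $x_{iU}=\sum_v s(v)z_{iv}$, and its *pool* starts with mass zero.

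We also maintain the following information.

- Every leg is *fresh*, *buffered* or *pooled*. Initially all legs are fresh, and a leg is a job of its own only while it is fresh. Every buffered leg has exactly one depot as its *sponsor*.
- Every fan has a set of depots called its *members*, initially empty. A depot may be a member of several fans.
- Every depot is *tied* or *released*. Initially all depots are tied.

The *burden* of depot $i$ is

$$
\ell_i=\begin{cases}
w(A)&\text{if $i$ is tied and its home piece is a stub $A$,}\\
1&\text{if $i$ is tied and its home piece is a fan,}\\
0&\text{if $i$ is released.}
\end{cases}
$$

It will bound what the depot has to spend on its home piece. Note that $\ell_i\le1$.

The algorithm keeps five invariants.

- **(I1)** Every depot $i$ satisfies $\sum_J x_{iJ}\le1$.
- **(I2)** Every block has mass at least $1$, and every stub or fresh leg $A$ has mass $w(A)$. All suppliers of a block, stub or fresh leg $A$ are near $T_A$.
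- **(I3)** In every fan the number of pooled legs is even, say $2p$, and the pool has mass $p$. All suppliers of the pool are members. Distinct members $i$ are associated with distinct pooled legs $Q(i)$, such that $i$ is near $T_{Q(i)}$ and $\ell_i+w(Q(i))\le3/2$.
- **(I4)** In every fan the buffer has mass at least $\rho+\sum_{Q\text{ buffered}}w(Q)$. The sponsor of a buffered leg $Q$ is near $T_Q$. Every supplier of the buffer is near the hub, is a member, or sponsors a buffered leg of the fan.
- **(I5)** Every fan is closed or is the home piece of a tied depot.

All five hold initially. In particular, (I1) follows from Lemma 5(b) and the constraints of $\mathrm{LP}(1)$.

The following consequence of (I4) will be used twice.

**Lemma 6.** *Suppose that a fan has $m$ buffered legs, and let $D$ be a set of at most $m$ suppliers of its buffer. There is an injection $\varphi$ from $D$ to the buffered legs that maps every sponsor in $D$ to a leg it sponsors. Moreover, every $i\in D$ is a member or is near $T_{\varphi(i)}$.*

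*Proof.* Let every depot of $D$ that sponsors a buffered leg choose one such leg. The choices are distinct because each leg has one sponsor. Give the other depots distinct unused legs. By (I4), each of these other depots is a member or is near the hub, and the hub is contained in $T_Q$ for every leg $Q$. ∎

### 3.2 Modifying the assignment

The *support graph* is the bipartite graph on depots and jobs that has an edge $iJ$ whenever $x_{iJ}>0$. If it contains a cycle, we alternately increase and decrease $x$ along the cycle, by the same amount, until some value becomes zero. This preserves the mass of every job and the total supply of every depot, and it creates no new suppliers. Hence we can make the support graph a forest while keeping the invariants. We call this *cancelling cycles*.

Next, we describe how to *release* a tied depot $i$. This takes an amount $\lambda_i$ out of the supply of $i$ to some buffer.

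- If the home piece of $i$ is a stub $A$, then $\lambda_i=1-w(A)$. We add this amount to $x_{iA}$. The job $A$ now has mass $1$, and from now on we treat it as a block with the tree $T_A$.
- If the home piece of $i$ is a fan, then $\lambda_i=1/5$. We add this amount to the supply of $i$ to the buffer of that fan, and we increase the number $\rho$ of that fan by $1/5$. By (1), the fan is now closed.

Depot $i$ is an admissible supplier in both cases, because $r_i$ lies in $T_A$ or in the hub, respectively.

The algorithm uses two rules.

**Rule 1.** Suppose that a fresh leg $Q$ has exactly one supplier $i$. Move the supply $x_{iQ}$ to the buffer of the fan and delete the job $Q$. Declare $Q$ buffered, with sponsor $i$.

**Rule 2.** Suppose that a fan has $m\ge2$ buffered legs and that its buffer $U$ has at most $m$ suppliers. Apply Lemma 6 to the set of all these suppliers. For a buffered leg $Q$, put $a_Q=x_{iU}$ if $Q=\varphi(i)$, and put $a_Q=0$ if $Q$ has no preimage. Let $Q_1,Q_2$ be two buffered legs with the largest values of $a_Q-w(Q)$, and let $i_1,i_2$ be their preimages.

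1. For $j=1,2$, do the following if $i_j$ is not yet a member of the fan. If $\ell_{i_j}+w(Q_j)>3/2$, release $i_j$ using its supply to $U$. Then, in either case, make $i_j$ a member with $Q(i_j)=Q_j$.
2. Move one unit of supply from $U$ to the pool, taking as much as possible from $i_1$ and the rest from $i_2$. Declare $Q_1$ and $Q_2$ pooled.

**Lemma 7.** *Both rules are well defined and preserve the invariants.*

*Proof.* Supply is only moved between jobs of the same depot, so (I1) is preserved. Rule 1 adds mass $w(Q)$ to the buffer, and the new sponsor is near $T_Q$ by (I2). It therefore preserves all invariants.

Consider Rule 2. By (I4), the numbers $a_Q-w(Q)$ sum to at least $\rho\ge0$. Hence the two largest of them have a non-negative sum, that is,

$$
a_{Q_1}+a_{Q_2}\ge w(Q_1)+w(Q_2). \tag{2}
$$

Every $a_Q$ is at most $1$, and every leg has weight more than $4/5$. So (2) gives

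$$
a_{Q_j}>w(Q_j)-\tfrac15>0\qquad\text{for }j=1,2. \tag{3}
$$

In particular, $i_1$ and $i_2$ exist, and they are distinct.

Suppose that step 1 calls for releasing $i_j$. Then $\ell_{i_j}>1/2$, so $i_j$ is tied. We claim that

$$
\lambda_{i_j}\le w(Q_j)-\tfrac12. \tag{4}
$$

If its home piece is a stub, then $\lambda_{i_j}=1-\ell_{i_j}$, and (4) follows from $\ell_{i_j}+w(Q_j)>3/2$. If its home piece is a fan, then $\lambda_{i_j}=1/5$, while $w(Q_j)-1/2>3/10$.

By (3) and (4), each depot has enough supply to $U$ to pay for its release. Together, the releases take at most $w(Q_1)+w(Q_2)-1$. By (2), the depots $i_1$ and $i_2$ still supply at least one unit to $U$ afterwards. Thus step 2 can be carried out.

Invariants (I2) and (I5) hold by the definition of a release. The pool gains two legs and one unit of mass, which comes from members. A new member $i_j$ is near $T_{Q_j}$ by Lemma 6, and it satisfies $\ell_{i_j}+w(Q_j)\le3/2$ after step 1. Burdens never increase, so (I3) holds in all fans.

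It remains to check (I4). For each fan, let $\Delta$ be the mass of its buffer minus $\rho$. In all other fans, $\Delta$ does not change. In the current fan, releasing $i_j$ lowers $\Delta$ by $\lambda_{i_j}$. This is also true if the current fan is the home piece of $i_j$, since then the mass stays the same and $\rho$ grows. Step 2 lowers $\Delta$ by $1$. The total decrease is at most $w(Q_1)+w(Q_2)$, which is the weight of the two legs that leave the buffer.

Finally, let $i$ be a supplier of $U$ that was a sponsor before the rule was applied. If $i\in\{i_1,i_2\}$, then $i$ is now a member. Otherwise it still sponsors the buffered leg $\varphi(i)$. ∎

The algorithm alternates between cancelling cycles and applying one rule. It stops when the support graph is a forest and neither rule applies.

Every leg changes its status at most twice, so there are $O(|V|)$ applications of the rules. All values of $x$ stay in $[0,1]$. They also keep a common denominator of polynomial bit length, because the updates only add and subtract existing values, vertex weights and multiples of $1/5$. The process therefore takes polynomial time.

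### 3.3 Constructing the trees

We now apply the standard rounding of an acyclic assignment.

**Lemma 8 (cf. [3, 9]).** *Suppose that (I1) holds and the support graph is a forest. Then each depot can be assigned to at most one job that it supplies, so that every job with mass $\mu$ and $q$ suppliers receives at least $\max\{\lfloor\mu\rfloor,\,q-1\}$ depots.*

*Proof.* Ignore isolated depots and root every other component at a job. Assign each depot to its parent. A job $J$ then receives all its suppliers except possibly its own parent, so it receives at least $q-1$ depots.

If $J$ has a parent $i$, then $i$ also supplies its own parent job, and hence $x_{iJ}<1$. So the children of $J$ always supply more than $\mu-1$. Each child supplies at most $1$. Their number is thus an integer greater than $\mu-1$, and so it is at least $\lfloor\mu\rfloor$. ∎

**Lemma 9.** *When the process stops, we can construct in polynomial time a feasible solution in which every tree has cost at most $19/5$.*

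*Proof.* We give each depot $i$ a *home tree*, which contains $r_i$ and has cost at most $\ell_i$. A tied depot with stub $A$ gets the home tree $T_A$. Every other depot gets $\{r_i\}$, unless stated otherwise below.

We also give each depot at most one *task*. This is a tree $X$ such that $i$ is near $X$ and

$$
\ell_i+c(X)\le\tfrac{14}{5}. \tag{5}
$$

Since $\ell_i\le1$, every tree of cost at most $9/5$ satisfies (5). This includes $T_A$ for a block $A$ and $T_Q$ for a leg $Q$.

Moreover, a member $i$ of a fan can take $X=T_{Q(i)}\cup T_Q$ for any leg $Q$ of that fan. Indeed, $X$ is a subtree of $F$, and $i$ is near it. By (I3) and (1),

$$
\ell_i+c(X)\le\bigl(\ell_i+w(Q(i))\bigr)+\bigl(c(H)+w(Q)\bigr)\le\tfrac32+\tfrac{13}{10}=\tfrac{14}{5}.
$$

Now take the assignment of Lemma 8 and distribute the tasks as follows.

- *Blocks.* A block $A$ has mass at least $1$, so it receives a depot. This depot takes $T_A$.
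- *Fresh legs.* Since Rule 1 does not apply, a fresh leg $Q$ has at least two suppliers. It receives a depot, which takes $T_Q$.
- *Pools.* A pool with $2p$ legs receives at least $p$ depots, and we choose $p$ of them. They are members, so their legs $Q(i)$ are distinct. We give each of them a different one of the other $p$ pooled legs, say $Q$, and the task $T_{Q(i)}\cup T_Q$.
- *Buffers with $m$ legs that receive at least $m$ depots.* Choose $m$ of these depots and apply Lemma 6, which now gives a bijection $\varphi$. Depot $i$ takes $T_{Q(i)}\cup T_{\varphi(i)}$ if it is a member, and $T_{\varphi(i)}$ otherwise.
- *Buffers with $m$ legs that receive fewer than $m$ depots.* By Lemma 8, such a buffer has at most $m$ suppliers. Since Rule 2 does not apply, $m=1$. Let $Q$ be the buffered leg. The buffer receives no depot, so its mass is less than $1$, and (I4) gives $\rho+w(Q)<1$. Thus the fan is not closed. By (I5) it is the home piece of a tied depot $i$. We make $T_Q$ the home tree of $i$, which is allowed because $r_i\in V(H)$ and $c(T_Q)\le\rho+w(Q)<1=\ell_i$.

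Each depot is assigned to at most one job, so it has at most one task. The home trees and the tasks contain all blocks and stubs, and the tree $T_Q$ of every leg $Q$. Every fan has a leg, so they also contain all hubs. By Lemma 5(a), they cover $V$.

For each depot $i$, take the union of its home tree, its task, and a shortest path from $r_i$ to the task. This subgraph is connected, and by (5) it costs at most $14/5+1=19/5$. Let $T_i$ be any spanning tree of it. ∎

Since $B\le\mathrm{OPT}$, Theorem 1 follows once Lemma 5 is proved.

## 4 Splitting the Forest into Blocks and Fans

We now prove Lemma 5. As in [6], we traverse $F$ from the leaves to the depots and cut off pieces along the way. The part that has not yet been cut off is kept in the following form.

A *branch at a vertex $v$* is a pair $(S,\mathcal Q)$, where $S$ and the sets in the family $\mathcal Q$ are pairwise disjoint sets of proper descendants of $v$. Its *hub* $H=F[S]\cup\{v\}$ must be connected, and has cost $w(S)$. Every $Q\in\mathcal Q$ is called a leg and must satisfy $4/5<w(Q)<1$, with $H\cup F[Q]$ connected. The branch is

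- *plain* if $\mathcal Q=\emptyset$ and $w(S)\le4/5$;
- *open* if $\mathcal Q\neq\emptyset$ and its lightest leg $Q$ satisfies $w(S)+w(Q)<1$.

An open branch has $w(S)<1/5$. Consequently, its hub and each of its legs satisfy (1).

For every vertex we compute one branch that is plain or open. We start with the empty branch $(\emptyset,\emptyset)$, lift the branches of the children to the vertex, and merge them into the current branch one at a time. Whenever a whole branch is output, we continue with the empty branch.

### 4.1 Lifting a branch

Let $(S,\mathcal Q)$ be a branch at $v$ with hub $H$. Let $u$ be the parent of $v$, and put $S'=S\cup\{v\}$. Note that $H$ contains $S'$.

Suppose first that the branch is plain.

- If $w(S')\ge1$, output the block $S'$ with the tree $H$, which costs at most $4/5$.
- If $4/5<w(S')<1$, continue with the open branch $(\emptyset,\{S'\})$ at $u$.
- If $w(S')\le4/5$, continue with the plain branch $(S',\emptyset)$ at $u$.

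Suppose now that the branch is open. If $(S',\mathcal Q)$ is an open branch at $u$, continue with it. Otherwise $w(S')+w(Q)\ge1$ for all $Q\in\mathcal Q$. In this case, output the closed fan with hub $H$, legs $\mathcal Q$, and the weights of $S'$ as its reserve.

### 4.2 Merging two branches

Let $(S_1,\mathcal Q_1)$ and $(S_2,\mathcal Q_2)$ be the two branches at $v$, with hubs $H_1$ and $H_2$. Their sets are disjoint, since they come from different children of $v$. Put $S=S_1\cup S_2$, $\mathcal Q=\mathcal Q_1\cup\mathcal Q_2$ and $H=H_1\cup H_2$. If one of the branches is open, we assume that the first one is, and we denote its lightest leg by $Q_0$.

*Case 1: both branches are plain.* If $w(S)\ge1$, output the block $S$ with the tree $H$, which costs at most $8/5$. If $4/5<w(S)<1$, continue with $(\emptyset,\{S\})$. Otherwise continue with $(S,\emptyset)$.

*Case 2: the first branch is open, the second is plain, and $w(S_2)+w(Q_0)\ge1$.* Output the block $S_2\cup Q_0$ with the tree $H\cup F[Q_0]$. This tree costs

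$$
\bigl(w(S_1)+w(Q_0)\bigr)+w(S_2)<1+\tfrac45=\tfrac95.
$$

The block does not use the weight of $S_1$. If $(S_1,\mathcal Q_1\setminus\{Q_0\})$ is plain or open, continue with it. Otherwise it has at least one leg, and all its legs satisfy $w(S_1)+w(Q)\ge1$. We then output it as a closed fan with hub $H_1$ and the weights of $S_1$ as its reserve.

*Case 3: neither of the above.* The first branch is open. The second is either open, or plain with $w(S_2)<1-w(Q_0)$. In both situations

$$
w(S_1)<\tfrac15\qquad\text{and}\qquad w(S_2)<\tfrac15. \tag{6}
$$

If $(S,\mathcal Q)$ is open, continue with it. Otherwise $w(S)+w(Q)\ge1$ for all $Q\in\mathcal Q$. If in addition $w(S)\le3/10$, then (1) holds for the hub $H$. We output one closed fan with hub $H$, legs $\mathcal Q$, and the weights of $S$ as its reserve.

We are left with $w(S)=3/10+t$ for some $t>0$. The hub $H$ may now be too expensive for the heaviest legs, so we separate them. By (6) we have $t<1/10$, and $w(S_j)>w(S)-1/5>t$ for $j=1,2$. We output up to three fans.

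For $j=1,2$, consider the legs $Q\in\mathcal Q_j$ with $w(Q)\ge1-t$. If there are any, they form a fan with hub $H_j$. Its reserve is the fraction $t/w(S_j)$ of the weight of each vertex in $S_j$, so that $\rho=t$. This fan is closed, and it satisfies (1) by (6).

All remaining legs form a fan with hub $H$. Its reserve consists of the weight of $S$ that is still unused. This fan contains $Q_0$, because $w(Q_0)<1-w(S_1)<1-t$. It is closed, because

$$
\rho\ge w(S)-2t=\tfrac3{10}-t>\tfrac15.
$$

Finally, each of its legs satisfies

$$
c(H)+w(Q)<\bigl(\tfrac3{10}+t\bigr)+(1-t)=\tfrac{13}{10}.
$$

### 4.3 Finishing at the depots

The final branch $(S,\mathcal Q)$ at $r_i$ becomes the home piece of depot $i$. If it is plain, then $S$ is a stub. If it is open, we take the weights of $S$ as the reserve. This gives a home fan, since the hub contains $r_i$ and $c(H)=w(S)=\rho$.

Every vertex $v\notin R$ enters a branch exactly once, when the branch at $v$ is lifted. It stays in a branch until it becomes part of a block, a stub or a leg of a fan, or until its weight is divided among reserves. In the last case $v$ lies in the hub of a fan created in that step. This proves both (a) and (b).

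There are $O(|V|)$ lifting and merging steps, each taking polynomial time. The proof of Lemma 5, and with it that of Theorem 1, is complete. ∎

## 5 Trying to go further: limits of the approach

The constant $19/5$ balances two bounds. Suppose that legs are defined by the threshold $1-\gamma$ in place of $4/5$, where $\gamma\le1/4$. Then blocks cost up to $2-\gamma$, so a depot serving a block pays up to $4-\gamma$. Case 3 of the merging step bounds the cost of a hub and a leg by $1+3\gamma/2$, so a member of a fan pays up to $7/2+3\gamma/2$. The two bounds agree at $\gamma=1/5$. Changing the threshold alone therefore does not improve our analysis.

The relaxation imposes a limit as well.

**Observation 10.** *For every integer $N\ge2$ there is an instance for which $\mathrm{LP}(1)$ is feasible and $\mathrm{OPT}\ge2-1/N$.*

*Proof.* Take depots $r_1,\dots,r_N$. Attach a leaf $u_i$ to each $r_i$ by an edge of cost $1-1/N$. Join one further vertex $v$ to all depots by edges of cost $1$. Then $w(u_i)=1-1/N$ and $w(v)=1$. Assigning $r_i$, $u_i$ and a $1/N$ fraction of $v$ to depot $i$ satisfies $\mathrm{LP}(1)$.

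In a feasible solution, some tree $T_i$ contains $v$. The vertex $u_i$ lies in $T_i$ or in the tree of another depot, and such a tree must pass through $v$. Hence some tree contains both $v$ and $u_i$, and it costs at least $2-1/N$. ∎

## 6 Conclusions and comments

We have shown that rooted min-max tree cover can be approximated within the factor $19/5$ on arbitrary graphs and for any number of depots. The guarantee holds relative to a simple assignment relaxation, whose worst-case gap lies between $2$ and $19/5$.

We do not know whether our analysis is tight, and the best achievable factor remains open. A natural next goal is the factor $3$ that Khani and Salavatipour obtained without depots.
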